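\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\epsi}{\varepsilon}
\newcommand{\fie}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\DeclareMathOperator{\Pic}{Pic}
\numberwithin{equation}{section}

\begin{document}
\title[Surfaces with $p_g=0$ and $K^2=6$]{A short proof of the
classification of non birational bicanonical maps for $p_g=0$ and $K^2=6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a minimal surface of general type with $p_g=0$ and $K^2=6$.
Mendes Lopes and Pardini showed that its bicanonical map, when not birational,
has degree $2$ or $4$ onto a rational surface, and that in degree $2$ there is
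a hyperelliptic fibration of genus $3$ on $S$ with $4$ or $5$ double fibres.
We give a short proof of both statements. Degree $3$ is ruled out by pushing
the canonical class forward to the image. In degree $2$, the fibration, its
genus and the rationality of the image all come from the Kawamata--Viehweg
theorem, applied to a second adjoint divisor on the quotient surface.
\end{abstract}

\maketitle

\section{Introduction}

For a minimal surface of general type with $p_g=0$ and large $K^2$, a non
birational bicanonical map imposes strong restrictions on the geometry. It
cannot occur for $K^2=9$, and for $K^2=7,8$ it has degree $2$ and forces the
existence of a hyperelliptic fibration of genus $3$ (\cite{london1},
\cite{london2}). For $K^2=6$ the degree can be $4$, and this characterizes the
Burniat surfaces (\cite{topology}).

The remaining cases with $K^2=6$ were settled by Mendes Lopes and Pardini in
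\cite{K6}. The purpose of this note is to give a simpler proof of their two
theorems:

\begin{thm}\label{tdegree}
Let $\fie$ be the bicanonical map of a minimal surface $S$ of general type
with $p_g(S)=0$ and $K_S^2=6$. If $\fie$ is not birational, then
$\deg\fie\in\{2,4\}$ and $\fie(S)$ is a rational surface.
\end{thm}

\begin{thm}\label{fibre}
In the same situation, assume that $\deg\fie=2$ and let $\si$ be the
corresponding involution of $S$. Then $S$ has a fibration $f\colon S\to\pp^1$,
with general fibre $F$, such that:
\begin{enumerate}
\item $F$ is a hyperelliptic curve of genus $3$, and the number of double
fibres of $f$ is $4$ or $5$;
\item $\si$ preserves $F$ and acts on it as the hyperelliptic involution.
\end{enumerate}
\end{thm}

Both numbers of double fibres occur, by the examples in \cite[\S 4]{K6}.

In \cite{K6}, degree $3$ is excluded by sorting the linearly normal rational
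surfaces of degree $8$ in $\pp^6$ into three types and treating each type
separately. We observe instead that if the degree is odd, then the hyperplane
class is divisible by $2$ on a desingularization of the image. This leads at
once to an \'etale double cover of $S$ whose irregularity is too large. Parity
is applied to individual curves in \cite{K6} and \cite{degree}, and the final
contradiction is the one used in \cite{K6} for one of the three types (see
also \cite{marg}).

In degree $2$, the proof in \cite{K6} takes the rationality of $S/\si$ from
Xiao's theorem \cite[Theorem 3]{xiao}. It then determines the binary code of
the nodes of $S/\si$, using \cite{nodi} and a tower of abelian covers, and
computes the genus by two different methods according to the dimension of the
code. A pencil of genus $3$ can also be obtained from Borrelli's general
classification \cite{borrelli}, which builds on Xiao's analysis of the branch
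curve. None of these results is needed here. Let $Y$ be the minimal resolution
of $S/\si$ and let $H$ be the divisor on $Y$ that corresponds to $2K_S$. After
a few contractions, $D=2K_Y+H$ becomes nef. If it were big, the vanishing
theorem would give a line bundle with a negative number of sections. So $D$
defines a fibration, whose fibres are rational curves of degree $4$ with
respect to $H$, and the theorem follows.

The divisor $D$ already appears in \cite{K6}, where it is studied with the
help of the code in one of the two cases. The vanishing theorem is applied to
$H$ in \cite{london2}, in order to count the isolated fixed points of $\si$.
Contractions like ours are familiar in the study of involutions: see
\cite[\S 3]{CCM} and \cite[\S 2.3]{CSZ}. What we add is the second application
of vanishing, to $D$ in place of $H$.

Section \ref{secdegree} deals with the case $\deg\fie\ge 3$. Section
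\ref{deg2} contains the proof of Theorem \ref{fibre} and of the rationality of
the image in degree $2$.

\medskip
\noindent{\bf Notation and conventions.} Varieties are complex and projective,
and fibrations have connected fibres. We write $\equiv$ for linear and $\sim$
for numerical equivalence. A $(-n)$-curve is a smooth rational curve with
self-intersection $-n$. The letter $S$ always stands for a minimal surface of
general type with $p_g=0$ and $K^2=6$. Thus $q(S)=0$, $b_2(S)=4$ and
$h^0(2K_S)=7$.

Besides basic surface theory, including Zariski's lemma on fibres and
Castelnuovo's rationality criterion (see \cite{BPV}), we use four general
theorems.
\begin{itemize}
\item (Reider, \cite{reider}.) The bicanonical system of a minimal surface of
general type with $K^2\ge5$ has no base points.
\item (Castelnuovo--de Franchis, \cite[Ch.~X]{book}.) Two linearly independent
holomorphic $1$-forms on a smooth surface whose wedge product is zero are
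pulled back from a curve of genus $\ge2$ by a fibration.
\item (Arakelov, see \cite{bea}.) If a minimal surface of general type is
fibred in curves of genus $g$ over a curve of genus $b$, then
$K^2\ge 8(g-1)(b-1)$.
\item (Kawamata--Viehweg, \cite[\S 5]{EV}.) Let $N$ be a divisor on a smooth
surface $Y$. Suppose that $N$ is numerically the sum of a nef and big
$\Q$-divisor and of a $\Q$-divisor with smooth support and coefficients in
$[0,1)$. Then $h^i(K_Y+N)=0$ for $i>0$.
\end{itemize}

\section{The degree}\label{secdegree}

The following lemma will be used for both theorems. It is a special case of
\cite[Corollary 2.2]{topology}, and we include a proof.

\begin{lem}\label{etale}
If $Z\to S$ is a connected \'etale double cover, then $q(Z)\le1$.
\end{lem}
\begin{proof}
The surface $Z$ is minimal of general type with $K_Z^2=12$. Since
$p_g(S)=q(S)=0$, the covering involution $\iota$ acts as $-1$ both on the
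holomorphic $1$-forms and on the holomorphic $2$-forms of $Z$. Suppose that
$\alpha,\beta$ are independent $1$-forms. Then $\alpha\wedge\beta$ is
invariant, hence zero, so $\alpha$ and $\beta$ come from a fibration $Z\to T$
with $g(T)\ge2$. Let $g\ge2$ be the genus of its general fibre.

A curve lies in a fibre if and only if $\alpha$ restricts to zero on it.
Therefore $\iota$ permutes the fibres and acts on $T$. The curve $T/\iota$ is
rational because $q(S)=0$, so $\iota$ has a fixed point on $T$. The fibre over
this point is the pull back of a divisor $\Ga$ on $S$ with $\Ga^2=0$. By
adjunction $K_S\Ga$ is even, and $2g-2=2K_S\Ga$, so $g\ge3$. Arakelov's
inequality now reads $12\ge 8(g-1)(g(T)-1)\ge16$, which is absurd.
\end{proof}

By Reider's theorem $\fie$ is a morphism. Its image is a non degenerate
surface $\Upsilon\subset\pp^6$, and $d:=\deg\fie$ satisfies
$d\cdot\deg\Upsilon=(2K_S)^2=24$. Since $\deg\Upsilon\ge5$, we have $d\le4$.

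\begin{prop}\label{high}
If $d\ge3$, then $\Upsilon$ is rational and $d=4$.
\end{prop}
\begin{proof}
Let $X\to\Upsilon$ be a desingularization and let $H$ be the pull back of a
general hyperplane section, a smooth connected curve. Choose a sequence of
blow-ups $\epsi\colon S'\to S$ such that $\fie$ induces a morphism
$\psi\colon S'\to X$. Then $p_g(X)=q(X)=0$ and
\begin{equation}\label{pull}
\psi^*H\equiv 2\epsi^*K_S.
\end{equation}
The line bundle $\OO_H(H)$ has degree $H^2=24/d\le8$ and at least $6$
independent sections, so it is non special by Clifford's theorem.
Riemann--Roch and adjunction give $6\le H^2+1-g(H)=\frac12(H^2-K_XH)$, whence
\[
K_XH\le-4.
\]
As $H$ is nef, the plurigenera of $X$ vanish, and $X$ is rational.

Suppose now that $d=3$, so that $H^2=8$. Applying $\psi_*$ to \eqref{pull} we
get $3H\equiv2\psi_*\epsi^*K_S$. Thus
\[
H\equiv 2M,\qquad\text{where } M:=\psi_*\epsi^*K_S-H.
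\]
We have $M^2=2$ and $K_XM\le-2$, and $h^2(M)=0$ because $H(K_X-M)<0$. Hence
$h^0(M)\ge3$ by Riemann--Roch.

Set $\xi:=\epsi_*\psi^*M-K_S$. Then $2\xi\equiv0$ by \eqref{pull}, and
$h^0(K_S+\xi)\ge h^0(M)\ge3$. In particular $\xi\not\equiv0$, so $\xi$ defines
a connected \'etale double cover $Z\to S$. It has $\chi(\OO_Z)=2$ and
$p_g(Z)=h^0(K_S+\xi)\ge3$. Therefore $q(Z)\ge2$, against Lemma \ref{etale}.
\end{proof}

This proves Theorem \ref{tdegree} except for the rationality of $\Upsilon$
when $d=2$, which is obtained at the end of the next section.

\section{The case of degree 2}\label{deg2}

\subsection{Preliminaries}

We call $(Y,C,H)$ an \emph{even triple} if:
\begin{itemize}
\item $Y$ is a smooth surface with $p_g(Y)=q(Y)=0$;
\item $C=C_1+\dots+C_k$ is a sum of $k\ge0$ disjoint $(-2)$-curves;
\item $H$ is a nef divisor, $HC_i=0$ for every $i$, and $H+C$ is divisible by
$2$ in $\Pic(Y)$.
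\end{itemize}
For such a triple we put
\[
D:=2K_Y+H,\qquad \rho:=b_2(Y)-k.
\]
The $C_i$ span a negative definite subspace of $H^2(Y,\Q)$ of dimension $k$,
so $\rho\ge1$. Note also that $DC_i=0$ for every $i$ and that $D+C$ is
divisible by $2$.

\begin{lem}\label{vanish}
Let $(Y,C,P)$ be an even triple with $P^2>0$, and write $P+C\equiv2N$. Then
\[
8h^0(K_Y+N)=P^2+2K_YP-2k+8.
\]
In particular $P^2+2K_YP\ge 2k-8$.
\end{lem}
\begin{proof}
Since $N\sim\frac12P+\frac12C$, the Kawamata--Viehweg theorem gives
$h^0(K_Y+N)=\chi(K_Y+N)=1+\frac12(N^2+K_YN)$. Moreover $4N^2=P^2-2k$ and
$2K_YN=K_YP$.
\end{proof}

Assume from now on that $\deg\fie=2$. The involution $\si$ is biregular, since
$S$ is minimal of general type. Let $\epsi\colon\hat S\to S$ be the blow-up of
its $k$ isolated fixed points, with exceptional curves $A_1,\dots,A_k$, and
let $\pi\colon\hat S\to Y$ be the quotient by the induced involution. The
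surface $Y$ is smooth and birational to $\Upsilon$, and $p_g(Y)=q(Y)=0$. The
curves $C_i:=\pi(A_i)$ are disjoint $(-2)$-curves with $\pi^*C_i=2A_i$. The
branch curve of $\pi$ is smooth, and we write it as $B+C$, where $C=\sum C_i$.
Finally we set
\[
H:=2K_Y+B.
\]
The computation of $k$ in the next lemma follows
\cite[Proposition 2.1]{london2} and \cite[\S 3]{CCM}.

\begin{lem}\label{numbers}
The triple $(Y,C,H)$ is even and satisfies
\begin{equation}\label{star}
h^0(D)\ge3,\qquad HD=2k-8,\qquad K_YD\le-2\rho,\qquad k\ge\rho+6.
\end{equation}
\end{lem}
\begin{proof}
Write $\pi_*\OO_{\hat S}=\OO_Y\oplus\OO_Y(-L)$, so that $2L\equiv B+C$, and
put $N:=K_Y+L$. Then $H+C\equiv2N$ and $K_{\hat S}\equiv\pi^*N$, hence
$\pi^*H\equiv2\epsi^*K_S$. It follows that the triple is even and that
$H^2=12$.

Since $\chi(\OO_{\hat S})=\chi(\OO_Y)$, we have $\chi(N)=\chi(-L)=0$. By
Riemann--Roch this means $K_YH=10-k$, and Lemma \ref{vanish} then gives
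\[
k=10-2h^0(K_Y+N).
\]
By the projection formula, $H^0(2N)$ and $H^0(K_Y+N)$ are the two eigenspaces
of the involution on $H^0(2K_{\hat S})=H^0(2K_S)$. One of them is zero, because
$\fie\circ\si=\fie$. So $h^0(K_Y+N)$ is $0$ or $7$, and the second value would
make $k$ negative. We conclude that $k=10$ and $K_YH=0$.

Now $b_2(Y)\le b_2(\hat S)=14$, that is $\rho\le4=k-6$. Noether's formula
gives $K_Y^2=10-b_2(Y)=-\rho$. Therefore $HD=12=2k-8$ and $K_YD=-2\rho$.
Finally $h^2(D)=0$, because $H(K_Y-D)=-12$, and so
$h^0(D)\ge\chi(D)=7-\rho\ge3$.
\end{proof}

Given any even triple $(Y,C,H)$, we say that a $(-1)$-curve $E\subset Y$ is
\emph{removable} if $HE\le2$ and $CE\le1$. The numbers $HE$ and $CE$ are non
negative and have the same parity, so in this case
\[
(HE,CE)=(0,0),\ (1,1)\ \text{ or }\ (2,0).
\]
If $CE=0$, let $p\colon Y\to Y'$ be the contraction of $E$. If $CE=1$, then
$E$ meets just one of the $C_i$, say $C_k$, which becomes a $(-1)$-curve when
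$E$ is contracted; we let $p\colon Y\to Y'$ contract both $E$ and $C_k$. In
either case $Y'$ is smooth, and the remaining $C_i$ are disjoint from the
exceptional locus of $p$.

\begin{lem}\label{contract}
The triple $(Y',p_*C,p_*H)$ is even. If $(Y,C,H)$ satisfies \eqref{star}, then
so does $(Y',p_*C,p_*H)$.
\end{lem}
\begin{proof}
The first assertion holds because $p_*$ preserves nefness and divisibility by
$2$. We mark the data of the new triple with a prime. Then $D'=p_*D$, so
$h^0(D')\ge h^0(D)$.

Put $m:=HE$. Let $\De:=E$ if $m=0,2$, and let $\De:=2E+C_k$ if $m=1$.
Intersecting with the exceptional curves we find
\[
p^*K_{Y'}\equiv K_Y-\De,\qquad p^*H'\equiv H+m\De,\qquad
p^*D'\equiv D-(2-m)\De.
\]
Since $H'D'=H\cdot p^*D'$ and $K_{Y'}D'=K_Y\cdot p^*D'$, the invariants change
as follows:
\[
\begin{array}{c|cccc}
m & k'-k & \rho'-\rho & H'D'-HD & K_{Y'}D'-K_YD\\ \hline
0 & 0 & -1 & 0 & 2\\
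1 & -1 & -1 & -2 & 2\\
2 & 0 & -1 & 0 & 0
\end{array}
\]
Each row preserves the last three conditions in \eqref{star}.
\end{proof}

\subsection{The proof of Theorem \ref{fibre}}

We first describe the triples on which no further contraction is possible.

\begin{prop}\label{ruling}
Let $(W,C,H)$ be an even triple that satisfies \eqref{star} and has no
removable curve. Then there is a fibration $h\colon W\to\pp^1$ such that:
\begin{enumerate}
\item the general fibre $G$ is a smooth rational curve with $HG=4$ and $CG=0$;
\item at least $4$ fibres have the form $C_i+2E+C_j$, with $E$ a
$(-1)$-curve.
\end{enumerate}
\end{prop}
\begin{proof}
Since $\rho\ge1$, conditions \eqref{star} give $K_WD<0$ and $k\ge7$. The proof
has five steps.

\smallskip
\noindent{\bf Step 1:} {\em If $E$ is a $(-1)$-curve with $DE\le0$, then
$\bar E:=2E+\sum_i(EC_i)C_i$ is nef.}

\smallskip
We have $HE=DE+2\le2$. As $E$ is not removable, $CE\ge2$. So the effective
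divisor $\bar E$ satisfies $\bar EC_i=0$ for all $i$ and
\begin{equation}\label{bar}
\bar EE=-2+\sum_i(EC_i)^2\ge0.
\end{equation}

\smallskip
\noindent{\bf Step 2:} {\em $D$ is nef.}

\smallskip
Let $E$ be an irreducible curve with $DE<0$. Then $E^2<0$ because $|D|$ is not
empty, and $K_WE<0$ because $H$ is nef. So $E$ is a $(-1)$-curve, and $\bar E$
is nef by Step 1. This is incompatible with $D\bar E=2DE<0$ and
$|D|\ne\emptyset$.

\medskip
\noindent{\bf Step 3:} {\em $D^2=0$.}

\smallskip
By Step 2, $(W,C,D)$ is also an even triple. If $D^2>0$, then Lemma
\ref{vanish} with $P=D$ gives
\[
D^2+2K_WD\ \ge\ 2k-8\ =\ HD\ =\ D^2-2K_WD,
\]
contradicting $K_WD<0$.

\medskip
\noindent{\bf Step 4:} {\em $|D|$ defines a fibration $h\colon W\to\pp^1$ with
property {\rm(1)}.}

\smallskip
Recall that $h^0(D)\ge3$, and let $|M|$ be the moving part of $|D|$. Both $M$
and $D$ are nef, so $0\le M^2\le MD\le D^2=0$. Hence $|M|$ is free and composed
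with a fibration $h$, whose general fibre $G$ satisfies $DG=0$. The base of
$h$ is $\pp^1$ because $q(W)=0$.

A divisor in $|D|$ is supported on fibres and has self-intersection $0$. By
Zariski's lemma, $D\sim\lambda G$ for some rational number $\lambda>0$. It
follows that $GC_i=0$ for all $i$ and that $K_WG<0$. So $G$ is rational and
$K_WG=-2$, and the equality $DG=0$ becomes $HG=4$.

\medskip
\noindent{\bf Step 5:} {\em The fibration $h$ has property {\rm(2)}.}

\smallskip
By Step 4, every $C_i$ lies in a fibre. Let $G_0$ be a fibre containing one of
them. It is reducible and $K_WG_0=-2$, so it contains a $(-1)$-curve $E$. Since
$DE=\lambda GE=0$, the divisor $\bar E$ is nef by Step 1. It is supported on
$G_0$, so by Zariski's lemma it is a rational multiple of $G_0$. In fact
$\bar E=G_0$, because $K_W\bar E=-2$. Then $\bar EE=0$, and \eqref{bar} shows
that $G_0=C_i+2E+C_j$ for some $i\ne j$.

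Thus the $k$ curves $C_i$ are distributed in pairs among fibres of this form.
As $k\ge7$, there are at least $4$ such fibres.
\end{proof}

\begin{proof}[Proof of Theorems \ref{tdegree} and \ref{fibre}]
By Proposition \ref{high} we may assume that $\deg\fie=2$. Start from the
triple $(Y,C,H)$ of Lemma \ref{numbers} and apply Lemma \ref{contract} as long
as there is a removable curve. The process stops, since $\rho$ drops each time.
We obtain a birational morphism $p\colon Y\to W$ such that Proposition
\ref{ruling} applies to $(W,p_*C,p_*H)$.

The general fibre $G$ of $h\circ p\colon Y\to\pp^1$ is a smooth rational curve.
Hence $Y$ and $\Upsilon$ are rational, which completes the proof of Theorem
\ref{tdegree}.

By the projection formula, $HG=4$ and $CG=0$ hold on $Y$ too, so
\[
BG=(H-2K_Y)G=8.
\]
Therefore $\pi^{-1}(G)$ is a double cover of $G\cong\pp^1$ branched at $8$
points. It is a hyperelliptic curve of genus $3$, on which the involution of
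$\hat S$ acts as the hyperelliptic involution. Since $CG=0$, the curves $A_i$
lie in fibres of $h\circ p\circ\pi$, and this map descends to a fibration
$f\colon S\to\pp^1$ with the same general fibre.

It remains to count the double fibres of $f$. If $nF_0$ is a fibre and
$n\ge2$, then $K_SF_0=4/n$ is even by adjunction, so $n=2$. A fibre
$C_i+2E+C_j$ of $h$ pulls back to $C_i+2p^*E+C_j$ on $Y$ and to
$2(A_i+\pi^*p^*E+A_j)$ on $\hat S$. So it gives a double fibre of $f$, and $f$
has at least $4$ double fibres.

For the upper bound we argue as in \cite{london2} and \cite{K6}. Suppose that
$f$ has double fibres over six distinct points, and let $T\to\pp^1$ be the
double cover branched at these points. The normalization of
$S\times_{\pp^1}T$ is a connected \'etale double cover of $S$, and it maps onto
the curve $T$ of genus $2$. This contradicts Lemma \ref{etale}. Hence $f$ has
$4$ or $5$ double fibres.
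\end{proof}

\begin{thebibliography}{99}

\bibitem{BPV} W.~Barth, C.~Peters, A.~Van de Ven, {\em Compact complex
surfaces}, Springer, 1984.

\bibitem{book} A.~Beauville, {\em Complex algebraic surfaces}, 2nd ed.,
Cambridge University Press, 1996.

\bibitem{bea} A.~Beauville, {\em L'in\'egalit\'e $p_g\ge2q-4$ pour les
surfaces de type g\'en\'eral}, appendix to a paper of O.~Debarre, Bull. Soc.
Math. France {\bf 110} (1982), 343--346.

\bibitem{borrelli} G.~Borrelli, {\em On the classification of surfaces of
general type with non-birational bicanonical map and Du Val double planes},
arXiv:math/0312351.

\bibitem{CCM} A.~Calabri, C.~Ciliberto, M.~Mendes Lopes, {\em Numerical
Godeaux surfaces with an involution}, Trans. Amer. Math. Soc. {\bf 359}
(2007), 1605--1632.

\bibitem{CSZ} Y.~Chen, Y.~Shin, H.~Zhang, {\em Smooth minimal surfaces of
general type with $p_g=0$, $K^2=7$ and involutions}, arXiv:2507.01405.

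\bibitem{nodi} I.~Dolgachev, M.~Mendes Lopes, R.~Pardini, {\em Rational
surfaces with many nodes}, Compositio Math. {\bf 132} (2002), 349--363.

\bibitem{EV} H.~Esnault, E.~Viehweg, {\em Lectures on vanishing theorems},
DMV Seminar {\bf 20}, Birkh\"auser, 1992.

\bibitem{marg} M.~Mendes Lopes, {\em The degree of the generators of the
canonical ring of surfaces of general type with $p_g=0$}, Arch. Math.
{\bf 69} (1997), 435--440.

\bibitem{topology} M.~Mendes Lopes, R.~Pardini, {\em A connected component of
the moduli space of surfaces with $p_g=0$}, Topology {\bf 40} (2001),
977--991.

\bibitem{london1} M.~Mendes Lopes, R.~Pardini, {\em The bicanonical map of
surfaces with $p_g=0$ and $K^2\ge7$}, Bull. London Math. Soc. {\bf 33} (2001),
265--274.

\bibitem{london2} M.~Mendes Lopes, R.~Pardini, {\em The bicanonical map of
surfaces with $p_g=0$ and $K^2\ge7$, II}, Bull. London Math. Soc. {\bf 35}
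(2003), 337--343.

\bibitem{K6} M.~Mendes Lopes, R.~Pardini, {\em The classification of surfaces
with $p_g=0$, $K^2=6$ and non birational bicanonical map},
arXiv:math/0301138.

\bibitem{degree} M.~Mendes Lopes, R.~Pardini, {\em The degree of the
bicanonical map of a surface with $p_g=0$}, Proc. Amer. Math. Soc. {\bf 135}
(2007), 1279--1282.

\bibitem{reider} I.~Reider, {\em Vector bundles of rank 2 and linear systems
on algebraic surfaces}, Ann. of Math. {\bf 127} (1988), 309--316.

\bibitem{xiao} G.~Xiao, {\em Degree of the bicanonical map of a surface of
general type}, Amer. J. Math. {\bf 112} (1990), 713--737.

\end{thebibliography}

\end{document}
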